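\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\ERO{\textsc{Eroder}}
\newcommand\myparagraph[1]{\par\smallskip\noindent\textbf{#1.}}

\title{Undecidability of Erosion in Monotone Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton is an \emph{eroder} if it erases every finite perturbation of the all-$0$ configuration. For monotone automata with linearly ordered states, Toom characterized the eroders with two states in any dimension, and Gal'perin those of dimension one with any number of states. Both results date from 1976, and the general case has remained open.

We show that no effective criterion covers the general case. In every dimension $d\geq 3$, and with a fixed number of states, the eroder property is undecidable, and in fact $\Pi^0_2$-complete. No computable function bounds the order of growth of erosion times. The same completeness result holds in dimension $2$ if the states form a product of two-element chains. In contrast, the property is decidable in all dimensions for monotone automata that are also freezing.
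\end{abstract}

\section{Introduction}

Eroders are the simplest model of a medium that repairs itself: whatever finite damage is done to the state $0$, the dynamics removes it. They were introduced in the study of cellular automata (CA) subject to noise, where they underlie Toom's stability theorem \cite{Toom80}. Petri showed that the eroder property of general CA is undecidable \cite{Petri}, and the theory has therefore concentrated on \emph{monotone} CA with states $0<1<\dots<m$. Two cases are completely understood. Toom gave a criterion for $m=1$ in any dimension \cite{Toom76}, and Gal'perin gave one for any $m$ in dimension one \cite{Galperin}. Both criteria are effective, and in both cases an eroder works in linear time.

Much less is known when $d\geq2$ and $m\geq2$. De Menezes and Toom found a planar eroder with three states that needs more than linear time \cite{MT}. De Santana, Ramos and Toom obtained partial criteria for three states in the plane \cite{SRT}. G\'acs and T\"orm\"a characterized the one-dimensional eroders that resist noise, and pointed out that multi-dimensional eroders still lack a characterization \cite{GT}. To our knowledge, neither an algorithm nor a proof of undecidability was known in any dimension $d\geq 2$. The usual simulations of Turing machines do not help. By monotonicity, the worst damage is a large block in the top state, and such a block contains all encodings of all computations at once.

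Our main result is that the problem is $\Pi^0_2$-complete in every dimension $d\geq3$, for a fixed number of states (Theorem~\ref{thm:chain}). Linearly ordered states in dimension exactly $2$ are not covered, and we have not tried to make the number of states small.

The method has features in common with the universal freezing CA of Becker, Maldonado, Ollinger and Theyssier \cite{BMOT}. They write an ordered state in unary on a bundle of Boolean wires. Their wires are fuses that cannot be restored, and their encoding is context-sensitive, so that neighboring cells share information. Our unary code works in the opposite direction: the unary digits of a cell are handed to different simulated cells, which lets a chain of states carry independent wires. On these wires we run a computation at a scale much larger than the initial damage, and we make all activity depend on a single fuse.

Some other ingredients have known ancestors. Coding half-tapes by real numbers, so that a step is an affine map, is due to Moore \cite{Moore} and to Koiran, Cosnard and Garzon \cite{KCG}. Computing with motions of constant velocity goes back to Asarin, Maler and Pnueli \cite{AMP}. Our use of equations over sets of numbers is in the spirit of Je\.z and Okhotin \cite{JO}.

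Section~\ref{sec:defs} fixes the vocabulary. Section~\ref{sec:hard} describes the construction and states the undecidability results. Section~\ref{sec:freezing} shows that the freezing condition is an obstacle to any such construction. All proofs are in the appendices.

\section{Definitions}
\label{sec:defs}

Throughout, $Q$ is a finite partially ordered set with a least element $0$. Configurations are ordered cell by cell, and $|\cdot|$ is the sup norm.

\begin{definition}[Monotone CA]
A \emph{CA} of dimension $d$ is given by a finite neighborhood $N\subset\Z^d$ and a local rule $f:Q^N\to Q$. It acts on $Q^{\Z^d}$ by $F(c)(z)=f\bigl((c(z+v))_{v\in N}\bigr)$. It is \emph{monotone} if $c\leq c'$ implies $F(c)\leq F(c')$. We always require $F(0)=0$.
\end{definition}

\begin{definition}[Eroder]
An \emph{island} is a configuration with finitely many nonzero cells. $F$ is an \emph{eroder} if for every island $c$ there is $t$ with $F^t(c)=0$. Its \emph{erosion time} $T_F(n)$ is the least $t$ that works for all islands supported in $[-n,n]^d$.
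\end{definition}

The problem $\ERO(d,Q)$ takes as input $N$ and the table of a monotone rule $f$, and asks whether $F$ is an eroder. It belongs to $\Pi^0_2$, since the question has the form $\forall c\,\exists t$.

We use two kinds of state sets. The first is the \emph{chain} $\{0,\dots,m\}$. The second is $\{0,1\}^k$ with the product order, whose $k$ components we call \emph{wires}. In an orbit, a wire is described by the sequence $S=(S^t)_{t\geq0}$ of the sets of cells where it is on.

\section{Constructing Hard Instances}
\label{sec:hard}

We first build planar CA with independent wires. We then fold the wires into a chain, at the price of one more dimension.

\myparagraph{Wires Seen from Afar}
Consider a wire $S$ in the orbit of a planar island. Its \emph{velocity set} is
\[
\Sigma(S)=\bigcap_{T\geq1}\overline{\bigcup_{t\geq T}S^t/t}\ \subset\R^2 .
\]
Supports grow at most linearly. Hence $\Sigma(S)$ is compact, and it is empty exactly when $S^t=\emptyset$ for all large $t$. The island itself shrinks to a point at this scale, so the disorder inside it is no longer visible. We store information in velocity sets.

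\myparagraph{Geometric Systems}
Local rules can impose geometric relations between velocity sets. For instance, suppose a wire emits a signal of velocity $w$. Then the velocities of the emitted signal lie on segments that join the velocities of the emitter to $w$. Below, a \emph{polygon} is the convex hull of a nonempty finite set of rational points. It may be a segment or a point.

\begin{definition}[Geometric system]
\label{def:system}
A \emph{geometric system} consists of a polygon $B$, called the frame, and of variables $X_0,\dots,X_r$ ranging over the compact subsets of $B$. Each variable $X_i$ has one constraint, of one of the following forms, where $u,v,w$ are rational points:
\begin{enumerate}
\item[(a)] $X_i\subseteq X_j\cap X_l$, or $X_i\subseteq X_j\cup X_l$;
\item[(b)] $X_i\subseteq\Pi$, for a polygon $\Pi\subseteq B$;
\item[(c)] $X_i\subseteq X_j*w$, where $w\notin B$ and $X*w=B\cap\bigcup_{p\in X}[p,w]$;
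\item[(d)] $X_i\subseteq(u,v]$, where $u\neq v$ and $[u,v]$ lies in the interior of $B$.
\end{enumerate}
The constraint of $X_1$ is $X_1\subseteq B$. A \emph{solution} is a tuple of compact sets, possibly empty, that satisfies all constraints.
\end{definition}

A constraint $X\subseteq\mathit{term}$, where the term is built from variables and polygons with $\cap$, $\cup$ and $*$, reduces to this form by adding one variable per subterm. Constraint (d) is the only one that is not closed. A larger island will allow a velocity set to come closer to $u$, but never to reach it.

\myparagraph{The Fuse}
Each variable becomes a wire. Many of these wires would last forever if left alone. We therefore let a wire be on only next to a cell where wire $0$ was on one step earlier. Wire $0$ is thus a fuse for the whole automaton. Once it is off everywhere, all wires go off and nothing can restore them. While its velocity set is all of $B$, it does not hinder the others.

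\begin{proposition}
\label{prop:compile}
From a geometric system with variables $X_0,\dots,X_r$ one can compute a planar monotone CA $G$ with at most $4(r+1)$ wires such that:
\begin{enumerate}
\item if every solution has $X_0=\emptyset$, then $G$ is an eroder;
\item if some solution has $X_0=B$, then $G$ is not an eroder.
\end{enumerate}
\end{proposition}

\myparagraph{Arithmetic with Segments}
Systems are easier to program after a projective change of coordinates. The map
\[
P(a,b)=\Bigl(\frac a{b+2},\frac1{b+2}\Bigr)
\]
is a homeomorphism from $\{b>-2\}$ onto the open upper half-plane. It preserves segments and rational points. It sends the half-line $p+\R_{\geq0}(s,1)$ to the segment from $P(p)$ to $(s,0)$, with this last point removed.

We may therefore write systems in the coordinates $(a,b)$, with frame $B=[-W,W]\times[0,1]$ for a large integer $W$. Two forms of (c) are then available. One is the \emph{join} $X*w$, for a rational point $w\notin B$ with second coordinate greater than $-2$. The other is the \emph{sweep}
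\[
X\!\uparrow\! s=B\cap\bigl(X+\R_{\geq0}(s,1)\bigr),\qquad s\in\mathbb{Q}.
\]
We identify a set of real numbers with its copy on the line $b=0$.

\begin{lemma}
\label{lem:relation}
Let $\Pi$ be a polygon, and let $\ell_0,\dots,\ell_r:\R^2\to\R$ be nonconstant affine forms with rational coefficients. One can compute a term, whose size depends only on $r$, and a bound $W_0$, with the following property. For $W\geq W_0$ and compact sets $Y_1,\dots,Y_r\subseteq[0,1]$, the value of the term is
\[
[0,1]\cap\{\ell_0(p):\ p\in\Pi,\ \ell_j(p)\in Y_j\text{ for }1\leq j\leq r\}.
\]
\end{lemma}

\myparagraph{Running a Machine}
Fix a Turing machine $U$ with a bi-infinite tape over $\{0,\dots,g-1\}$, where $g\geq 2$ and $0$ is the blank. On input $(e,n)$, the word $e$ is written rightwards from the head, and a single $1$ is written $n\geq1$ cells to the left of the head. We choose $U$ universal, so that
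\[
\mathrm{TOT}=\{e:\ U\text{ halts on }(e,n)\text{ for all }n\geq1\}
\]
is $\Pi^0_2$-complete.

Lemma~\ref{lem:relation} lets us force a variable to contain only codes of configurations from which $U$ never halts. Constraint (d) lets us force another variable to contain only codes of inputs $(e,n)$ with $n$ finite. The fuse is fed by the intersection of the two.

\begin{proposition}
\label{prop:machine}
From a word $e$ one can compute a geometric system whose number of variables does not depend on $e$, with the following properties. If $e\in\mathrm{TOT}$, every solution has $X_0=\emptyset$. If $e\notin\mathrm{TOT}$, some solution has $X_0=B$.
\end{proposition}

\myparagraph{Unary Coding across Layers}
A state $q\in\{0,\dots,k\}$ has $k$ unary digits, the $j$-th of which says whether $q\geq j$. They cannot serve as $k$ independent wires, because each of them implies the previous ones. We take the $k$ digits from $k$ different cells instead. For $c\in\{0,\dots,k\}^{\Z^2\times\Z}$ and $h\in\Z$, the \emph{layer} $\lambda_h(c)$ is the planar configuration with $k$ wires defined by
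\[
\lambda_h(c)(x)_j=1\iff c(x,h-j)\geq j\qquad(1\leq j\leq k).
\]
The wires of one layer are now independent. The order on states only makes a layer leak into lower layers. So the highest nonzero layer runs undisturbed, and when it dies the next one takes its place. It remains to prevent the leak from descending forever.

\begin{lemma}
\label{lem:unary}
From a planar monotone CA $G$ with $k$ wires one can compute a monotone CA $F$ of dimension $3$ on the chain $\{0,\dots,k\}$ such that $F$ is an eroder if and only if $G$ is. Moreover, $F$ fixes every uniform configuration.
\end{lemma}

These four statements combine as follows.

\begin{theorem}
\label{thm:plane}
There is $k_0$ such that $\ERO(2,\{0,1\}^k)$ is $\Pi^0_2$-complete for all $k\geq k_0$.
\end{theorem}

\begin{theorem}
\label{thm:chain}
For all $d\geq3$ and $m\geq k_0$, the problem $\ERO(d,\{0,\dots,m\})$ is $\Pi^0_2$-complete. This remains true for rules that fix every uniform configuration.
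\end{theorem}

\begin{corollary}
\label{cor:time}
For every computable $\varphi:\mathbb{N}\to\mathbb{N}_{>0}$, there is a monotone eroder $F$ of dimension $3$ on $\{0,\dots,k_0\}$ such that $T_F(n)/\varphi(n)$ is unbounded.
\end{corollary}

The $k$ wires of a cell can also be laid out on $k$ consecutive binary cells. Theorem~\ref{thm:plane} therefore shows that Toom's criterion has no effective extension to planar binary monotone rules that depend periodically on the position.

\section{An Obstacle to Undecidability: Freezing}
\label{sec:freezing}

A CA is \emph{freezing} if $F(c)\leq c$ for all $c$. Our construction needs orbits that spread far beyond the initial island, and a freezing CA has none. Freezing alone does not make erosion decidable: Salo, Theyssier and T\"orm\"a proved that the existence of a nontrivial finite fixed point is undecidable for binary freezing CA \cite{STT}. Together with monotonicity it does, because a surviving island then amounts to a strategy that keeps a token in a bounded region.

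\begin{theorem}
\label{thm:freezing}
There is an algorithm which, given $d$, a finite poset $Q$ with least and greatest elements, and a monotone freezing CA $F$ on $Q^{\Z^d}$, decides whether $F$ is an eroder.
\end{theorem}

By \cite[Section 3]{STT}, where the order is reversed, a freezing CA has no nonzero island as a fixed point exactly when it sends some full-support Bernoulli measure to the configuration $0$ in the limit. That paper asks whether such trivialization properties are decidable for monotone freezing CA with three or more states. Theorem~\ref{thm:freezing} gives a positive answer for this one.

\section{Perspectives}

The following questions remain open.
\begin{itemize}
\item Is erosion decidable for chains in dimension $2$? The proof of Lemma~\ref{lem:unary} works in any dimension, so undecidability for independent wires in dimension $1$ would give a negative answer.
\item Are three states enough for undecidability in some dimension?
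\item Is stability under noise, in the sense of \cite{Toom80,GT}, decidable for chains in dimension $d\geq2$? Our proof says nothing about it.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AMP} E. Asarin, O. Maler, A. Pnueli. Reachability analysis of dynamical systems having piecewise-constant derivatives. Theoret. Comput. Sci. 138, 1995.
\bibitem{BMOT} F. Becker, D. Maldonado, N. Ollinger, G. Theyssier. Universality in freezing cellular automata. CiE 2018.
\bibitem{CDHR} K. Chatterjee, L. Doyen, T. A. Henzinger, J.-F. Raskin. Generalized mean-payoff and energy games. FSTTCS 2010.
\bibitem{GT} P. G\'acs, I. T\"orm\"a. Stable multi-level monotonic eroders. Theory Comput. Syst. 66, 2022.
\bibitem{Galperin} G. A. Gal'perin. One-dimensional automata networks with monotonic local interactions. Problems Inform. Transmission 12, 1976.
\bibitem{JO} A. Je\.z, A. Okhotin. Computational completeness of equations over sets of natural numbers. Inform. and Comput. 237, 2014.
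\bibitem{KCG} P. Koiran, M. Cosnard, M. Garzon. Computability with low-dimensional dynamical systems. Theoret. Comput. Sci. 132, 1994.
\bibitem{MT} M. L. de Menezes, A. Toom. A non-linear eroder in presence of one-sided noise. Braz. J. Probab. Stat. 20, 2006.
\bibitem{Moore} C. Moore. Generalized shifts: unpredictability and undecidability in dynamical systems. Nonlinearity 4, 1991.
\bibitem{Petri} N. V. Petri. Unsolvability of the recognition problem for annihilating iterative networks. Selecta Math. Soviet. 6, 1987.
\bibitem{STT} V. Salo, G. Theyssier, I. T\"orm\"a. Cellular automata and bootstrap percolation. arXiv:2110.00656.
\bibitem{SRT} L. H. de Santana, A. D. Ramos, A. Toom. Eroders on a plane with three states at a point. Part I: deterministic. J. Stat. Phys. 159, 2015.
\bibitem{Toom76} A. Toom. Monotonic binary cellular automata. Problems Inform. Transmission 12, 1976.
\bibitem{Toom80} A. Toom. Stable and attractive trajectories in multicomponent systems. In Multicomponent Random Systems, Dekker, 1980.
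\end{thebibliography}

\section{Appendices}

\subsection{Proof of Proposition~\ref{prop:compile}}

\myparagraph{The automaton}
Multiply the system by a common denominator, so that all points $u,v,w$ and all vertices of polygons are integer points. Let $M\geq1$ bound their norms, and put $\rho=3M+1$. For $S\subseteq\Z^2$, let $\widehat S$ be the set of cells within distance $\rho$ of $S$.

There is one wire $S_i$ per variable. Its rule depends on the form of the constraint of $X_i$. The formulas below give the set at time $t+1$ in terms of the sets at time $t$, and \emph{every right-hand side is also intersected with}
\[
\Phi^t=\widehat{S_0^t}\cap\widehat{S_1^t}.
\]
\begin{enumerate}
\item[(a)] $S_i\leftarrow\widehat{S_j}\cap\widehat{S_l}$, or $S_i\leftarrow\widehat{S_j}\cup\widehat{S_l}$.
\item[(b)] $S_i\leftarrow S_i+V$, where $V$ is the set of vertices of $\Pi$.
\item[(c)] $S_i\leftarrow\widehat{S_j}\cup(S_i+w)$.
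\item[(d)] Choose $h\in\Z^2$ not parallel to $v-u$, and add three wires $\Gamma,Z_+,Z_-$:
\begin{align*}
\Gamma&\leftarrow\Gamma+\{u,v\},\\
Z_\pm&\leftarrow\bigl(\Gamma+\{u,v\}\bigr)\cap\Bigl((Z_\pm+u\pm h)\cup\bigl((Z_+\cup Z_-)+v\bigr)\Bigr),\\
S_i&\leftarrow\widehat{Z_+}.
\end{align*}
\end{enumerate}
This defines a monotone CA $G$ with $G(0)=0$. For a constraint of form (d), we write points at time $t$ as
\[
z(t,\alpha,\gamma)=tu+\alpha(v-u)+\gamma h .
\]
From time $t$ to time $t+1$, a move by $v$ increases $\alpha$ by $1$, a move by $u$ changes neither $\alpha$ nor $\gamma$, and a move by $u\pm h$ changes $\gamma$ by $\pm1$.

\myparagraph{Part 1}
Start from any island and put $\Sigma_i=\Sigma(S_i)$. We show that $(\Sigma_i)$ is a solution. We use repeatedly that a bounded shift in space or time does not change a velocity set.

In case (b) we have $S_i^t\subseteq S_i^0+t\Pi$, so $\Sigma_i\subseteq\Pi$. In particular $\Sigma_1\subseteq B$. The intersection with $\Phi^t$ then gives $\Sigma_i\subseteq B$ for all $i$. Case (a) is immediate.

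In case (c), let $p\in\Sigma_i$ be the limit of $x/t$ along a sequence of points $x\in S_i^t$. Trace the rule backwards from $x$. Either $x\in S_i^0+tw$, or there are $s<t$ and $y\in S_j^s$ such that
\[
|x-(t-1-s)w-y|\leq\rho .
\]
If the first alternative occurs infinitely often, then $p=w$, which is impossible since $w\notin B$. So we may assume that the second always occurs, and that $s/t$ tends to some $\mu\in[0,1]$. As $|y|=O(s+1)$, the value $\mu=0$ would again give $p=w$. Hence $\mu>0$ and $s\to\infty$. Along a subsequence, $y/s$ tends to some $p'\in\Sigma_j$. Then $p=\mu p'+(1-\mu)w$ belongs to $\Sigma_j*w$.

In case (d), choose an integer $C$ such that $|\alpha|,|\gamma|\leq C$ on $\Gamma^0\cup Z_+^0\cup Z_-^0$. By induction, all points of $\Gamma^t\cup Z_+^t\cup Z_-^t$ satisfy $|\gamma|\leq C$ and $\alpha\leq t+C$. Trace a point of $Z_+^t$ back to time $0$ through the wires $Z_\pm$. The sign can only change at a move by $v$. So a run of consecutive moves by $u\pm h$ changes $\gamma$ monotonically, and has length at most $2C$. There are therefore at least $(t-2C)/(2C+1)$ moves by $v$, which gives
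\[
\alpha\geq\frac{t-2C}{2C+1}-C .
\]
It follows that $\Sigma_i\subseteq\Sigma(Z_+)\subseteq[u+(v-u)/(2C+1),\,v]\subseteq(u,v]$.

So $(\Sigma_i)$ is a solution, and the hypothesis gives $\Sigma_0=\emptyset$. Then $S_0^t$ is empty for some $t$. Hence $\Phi^t$ is empty, and all wires are off at time $t+1$.

\myparagraph{Part 2}
Let $(K_i)$ be a solution with $K_0=B$. Put $K_i^+=\Pi$ in case (b), $K_i^+=K_j*w$ in case (c), and $K_i^+=K_i$ otherwise. Then $K_i\subseteq K_i^+\subseteq B$ and $K_0^+=K_1^+=B$.

By compactness there is an integer $n\geq1$ such that $K_i\subseteq[u+(v-u)/n,\,v]$ for every constraint of form (d). Each segment $[u,v]$ lies in the interior of $B$. So there is $t_0\geq2$ such that $z(t,\alpha,\gamma)\in tB$ whenever $t\geq t_0$, $0\leq\alpha\leq t$ and $|\gamma|\leq n$.

Let $D_t(K)$ be the set of cells within distance $1/2$ of $tK$. We prove the following three properties for all $t\geq t_0$. The last two concern each constraint of form (d), with $\alpha$ and $\gamma$ integers.
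\begin{enumerate}
\item[(i)] $S_i^t\supseteq D_t(K_i^+)$ for all $i$.
\item[(ii)] $z(t,\alpha,\gamma)\in\Gamma^t$ whenever $0\leq\alpha\leq t$ and $|\gamma|\leq n$.
\item[(iii)] $z(t,\alpha,\gamma)\in Z_\pm^t$ if in addition $n\alpha\geq t-n\mp\gamma$.
\end{enumerate}
At time $t_0$ these properties involve finitely many cells. We choose an island that satisfies them, and we number the steps of its orbit from $t_0$. Since $D_t(B)$ is never empty, (i) will show that this island survives.

Assume (i)--(iii) at time $t$. Every point of the plane is within $1/2$ of a cell, so (i) implies:
\begin{equation}
\label{eq:near}
\text{if $p\in K_j^+$ and $|y-tp|\leq3M$, every cell within $1/2$ of $y$ lies in $\widehat{S_j^t}$.}
\end{equation}
Taking $y=(t+1)p$ and $j=0,1$ gives $\Phi^t\supseteq D_{t+1}(B)$. This set contains all the cells required at time $t+1$, so we may ignore the intersection with $\Phi^t$.

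For (ii), the point $z(t+1,\alpha,\gamma)$ is reached by a move by $u$ if $\alpha\leq t$, and by a move by $v$ if $\alpha=t+1$.

For (iii), consider $Z_+$; the wire $Z_-$ is symmetric. Let $0\leq\alpha\leq t+1$, $|\gamma|\leq n$ and $n\alpha\geq t+1-n-\gamma$. The condition involving $\Gamma$ has just been checked. There are three cases.
\begin{itemize}
\item If $\alpha=t+1$, move by $v$ from $z(t,t,\gamma)\in Z_+^t$.
\item If $\alpha\leq t$ and $\gamma>-n$, move by $u+h$ from $z(t,\alpha,\gamma-1)\in Z_+^t$.
\item If $\alpha\leq t$ and $\gamma=-n$, then $n\alpha\geq t+1$. So $\alpha\geq1$ and $n(\alpha-1)\geq t-2n$. Move by $v$ from $z(t,\alpha-1,-n)\in Z_-^t$.
\end{itemize}

For (i), let $x$ be a cell within $1/2$ of $y=(t+1)p$, with $p\in K_i^+$. We treat the four forms in turn.
\begin{enumerate}
\item[(a)] Apply \eqref{eq:near} to those of $K_j$ and $K_l$ that contain $p$.
\item[(b)] The point $p$ is a convex combination of at most three vertices of $\Pi$. One of them, say $v'$, has weight at least $1/3\geq1/(t+1)$. Then $y-v'\in t\Pi$, so $x-v'\in S_i^t$.
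\item[(c)] Write $p=\mu p'+(1-\mu)w$ with $p'\in K_j$ and $\mu\in[0,1]$. If $(1-\mu)(t+1)<1$, then $|y-tp'|\leq3M$ and \eqref{eq:near} applies. Otherwise $y-w=tp''$ for some $p''\in[p',p]$. This point lies in $B$ by convexity, hence in $K_j*w$. So $x-w\in S_i^t$.
\item[(d)] Write $p=u+\mu(v-u)$ with $1/n\leq\mu\leq1$, and let $\alpha=\lfloor\mu t\rfloor$. Then $n\alpha\geq t-n$, so $z(t,\alpha,0)\in Z_+^t$. This cell is within $2M$ of $tp$, hence within $\rho$ of $x$.
\end{enumerate}
This completes the induction. \qed

\subsection{Proof of Lemma~\ref{lem:relation}}

All sets used below lie in a computable bounded region that does not depend on $W$. We take $W$ large enough that the lateral sides of $B$ cut none of them. Let $\mathrm{Top}$ and $\mathrm{Bot}$ be the sides $b=1$ and $b=0$ of $B$. In the first two steps, the sets $Y_j$ may be any compact subsets of a given interval $[-A,A]$, with $A$ a positive integer.

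\emph{A special case.} Suppose that $\Pi\subseteq\R\times[0,1]$, that $\ell_j(a,b)=a-s_jb$ for $j\geq1$, and that $\ell_0(a,b)=(a-s_0b)/2+\kappa$. The sweep $Y_j\!\uparrow\! s_j$ is the set of $p\in B$ with $\ell_j(p)\in Y_j$. So
\[
E=\Pi\cap\bigcap_{j\geq 1}(Y_j\!\uparrow\! s_j)
\]
is the set of admissible points $p$. The set $(E\!\uparrow\! s_0)\cap\mathrm{Top}$ consists of the points $(a-s_0b+s_0,\,1)$ with $(a,b)\in E$. Join it to $w=(2\kappa-s_0,-1)$ and intersect with $\mathrm{Bot}$. This takes midpoints with $w$, and the result is $\ell_0(E)$.

\emph{Affine images.} Apply the special case with $r=1$ and $s_1=0$, taking for $\Pi$ the segment from $(-A,0)$ to $(A,1)$. It gives the image of $Y_1$ under
\[
a\mapsto\frac12\Bigl(a-s_0\frac{a+A}{2A}\Bigr)+\kappa .
\]
By choosing $s_0$ and $\kappa$ we obtain every rational affine map.

\emph{The general case.} Choose rational affine coordinates $(a,b)$ on the domain of the forms, such that $\Pi\subseteq\R\times[0,1]$ and every $\ell_j$ has a nonzero coefficient in $a$. Then each $\ell_j$ is an invertible affine function of some $a-s_jb$. Replace each $Y_j$ by the appropriate affine image, apply the special case, take an affine image of the result, and intersect with $[0,1]$. \qed

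\subsection{Proof of Proposition~\ref{prop:machine}}

\myparagraph{Codes}
Put $\beta=g^2+1$. Let $\mathcal C$ be the set of numbers $\sum_{i\geq1}d_i\beta^{-i}$ with all $d_i\in\{0,\dots,g-1\}$. It is compact and contained in $[0,1/2]$.

A configuration of $U$ is a triple $(q,L,R)$, where $q$ is a state and $L,R\in\mathcal C$. The digits of $R$ list the scanned symbol and the symbols to its right. Those of $L$ list the symbols to its left, starting from the nearest. We allow arbitrary infinite tapes.

The \emph{code} of the configuration is $L+gR\in[0,1]$. Its digits in base $\beta$ are $L_i+gR_i\leq\beta-2$, so the code determines $L$ and $R$. The input $(e,n)$ has code $\beta^{-n}+gR_e$, where $R_e$ is a rational number computable from $e$.

For symbols $l,r$, let $\Pi_{l,r}$ be the square
\[
l\leq\beta L\leq l+\tfrac12,\qquad r\leq\beta R\leq r+\tfrac12 .
\]
A pair $(L,R)\in\mathcal C^2$ lies in $\Pi_{l,r}$ exactly when its first digits are $l$ and $r$. Suppose that in state $q$, reading $r$, the machine writes $r'$ and enters the state $q'=q'(q,r)$. The new pair is
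\[
\Bigl(\frac{L+r'}\beta,\ \beta R-r\Bigr)
\qquad\text{or}\qquad
\Bigl(\beta L-l,\ \frac{l+R}\beta+\frac{r'-r}{\beta^2}\Bigr),
\]
according to whether the head moves right or left. In both cases the new code is a nonconstant rational affine form $\nu_{q,l,r}(L,R)$. The machine halts when no transition is defined.

\myparagraph{The system}
We use a variable $O$, and variables $J$, $C$, $A$ and $Y_q$ (one for each state $q$) whose right-hand sides are also intersected with $[0,1]$. Let $q_0$ be the initial state. Besides $X_1\subseteq B$, the constraints are:
\begin{align}
O&\subseteq\bigl((0,\tfrac12),(1,\tfrac12)\bigr],\label{eq:O}\\
J&\subseteq\{a/2:(a,\tfrac12)\in O\}\ \cap\ (J\cup\{1\})/\beta,\label{eq:J}\\
C&\subseteq\textstyle\bigcup_{0\leq j<g}(C+j)/\beta,\label{eq:C}\\
Y_q&\subseteq\textstyle\bigcup_{l,r}\{L+gR:\ (L,R)\in\Pi_{l,r},\ L,R\in C,\ \nu_{q,l,r}(L,R)\in Y_{q'(q,r)}\},\label{eq:Y}\\
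A&\subseteq Y_{q_0}\cap(J+gR_e),\label{eq:A}\\
X_0&\subseteq\bigl((A*(2W,0))\cup(A*(-2W,0))\bigr)\!\uparrow\!0.\label{eq:fuse}
\end{align}
The union in \eqref{eq:Y} is over the pairs $(l,r)$ such that a transition is defined at $(q,r)$. An empty union is written as the intersection of two distinct points.

The first set on the right of \eqref{eq:J} is the term $\bigl(((O\!\uparrow\!0)\cap\mathrm{Top})*(0,-1)\bigr)\cap\mathrm{Bot}$. The affine images, and the sets in \eqref{eq:Y}, are terms by Lemma~\ref{lem:relation}. The word $e$ affects only some rational coefficients and the value of $W$. So the number of variables is independent of $e$.

The right-hand side of \eqref{eq:fuse} is empty if $A$ is empty. Otherwise the two joins cover $\mathrm{Bot}$, and the right-hand side is $B$.

\myparagraph{The case $e\in\mathrm{TOT}$}
Take any solution. If $x\in J$, then $x>0$ by \eqref{eq:O} and \eqref{eq:J}, and $\beta x\in J\cup\{1\}$. Since $J$ is bounded, repeated multiplication by $\beta$ must reach $1$. Hence $J\subseteq\{\beta^{-n}:n\geq1\}$.

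Iterating \eqref{eq:C} shows that each point of $C$ is within $\beta^{-i}$ of $\mathcal C$ for every $i$. Hence $C\subseteq\mathcal C$.

Suppose that the code of a configuration $(q,L,R)$ belongs to $Y_q$. The pair that witnesses \eqref{eq:Y} lies in $\mathcal C^2$ and has the same code, so it is $(L,R)$. Thus a transition is defined, and the code of the next configuration belongs to $Y_{q'}$, where $q'$ is the next state. By induction, $U$ never halts from $(q,L,R)$.

By \eqref{eq:A}, a point of $A$ would therefore be the code of an input $(e,n)$ on which $U$ does not halt. So $A=\emptyset$, and $X_0=\emptyset$.

\myparagraph{The case $e\notin\mathrm{TOT}$}
Choose $n$ such that $U$ does not halt on $(e,n)$. Put
\[
O=[2\beta^{-n},1]\times\{\tfrac12\},\qquad J=\{\beta^{-1},\dots,\beta^{-n}\},\qquad C=\mathcal C,\qquad A=\{\beta^{-n}+gR_e\}.
\]
Let $Y_q$ be the set of codes of the configurations in state $q$ from which $U$ never halts. It is compact, because these configurations form a closed set in the product topology and the code is continuous. Put $X_0=X_1=B$, and give each auxiliary variable the value of its subterm. All constraints are satisfied. \qed

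\subsection{Proof of Lemma~\ref{lem:unary}}

Let $r$ be a radius of $G$. Say that a cell $(x,y)\in\Z^2\times\Z$ is \emph{grounded} in $c$ if $c(x',y')=k$ for some $(x',y')$ with $|x'-x|\leq r$ and $y-k\leq y'\leq y$. Define $F(c)(x,y)$ as the largest of the following values:
\begin{enumerate}
\item[(F1)] $\min\bigl(c(x,y),c(x,y+1)\bigr)$;
\item[(F2)] $k$, if $(x,y)$ is grounded and $\lambda_{y+k+1}(c)$ is nonzero at some cell within distance $r$ of $x$;
\item[(F3)] each $j\in\{1,\dots,k\}$ such that $(x,y)$ is grounded and $G(\lambda_{y+j}(c))(x)_j=1$.
\end{enumerate}
This is a monotone CA. In a uniform configuration with state less than $k$, no cell is grounded. Hence (F1) shows that all uniform configurations are fixed.

\myparagraph{If $G$ is an eroder, so is $F$}
Let $c$ be an island supported in $\{y\geq y_0\}$. Its whole orbit is supported there, since a cell that is not grounded cannot increase.

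Suppose that all layers of $c$ above $H$ are zero. Consider a cell with $F(c)(x,y)=j\geq1$ and $y+j\geq H$. The value $j$ does not come from (F1), because $c(x,y+1)\geq j$ would make layer $y+1+j$ nonzero. It does not come from (F2), because $y+k+1>H$. So it comes from (F3), and $G(\lambda_{y+j}(c))(x)_j=1$. As $G(0)=0$, this forces $y+j=H$.

It follows that all layers of $F(c)$ above $H$ are zero. It also follows that if $F(c)(x,H-j)\geq j$, then this state equals $j$ and $G(\lambda_H(c))(x)_j=1$. In other words,
\[
\lambda_H(F(c))\leq G(\lambda_H(c)).
\]
By induction and monotonicity, $\lambda_H(F^t(c))\leq G^t(\lambda_H(c))$ for all $t$. The right-hand side is eventually $0$. At that time we have an island whose layers above $H-1$ are all zero.

Repeating the argument finitely many times, we reach an island whose layers above $y_0$ are all zero. A nonzero cell $(x,y)$ would make layer $y+1>y_0$ nonzero. So this island is $0$.

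\myparagraph{If $G$ is not an eroder, neither is $F$}
Let $\xi_t=G^t(\xi_0)$ be the orbit of a surviving island. Define an island $c_0$ as follows. Put $c_0(x,-j)=j$ whenever $\xi_0(x)_j=1$, put $c_0(x,-k-1)=k$ whenever $\xi_0(x)\neq0$, and put $0$ elsewhere. We claim that $c_t=F^t(c_0)$ satisfies
\[
\lambda_0(c_t)\geq\xi_t,\qquad\text{and}\qquad c_t(x,-k-1)=k\ \text{ whenever }\xi_t(x)\neq0 .
\]
This holds for $t=0$. Assume it at time $t$, and let $\xi_{t+1}(x)\neq0$. Then $\xi_t(x')\neq0$ for some $x'$ within distance $r$ of $x$. The cell $(x',-k-1)$ has state $k$, so all cells $(x,y)$ with $-k-1\leq y\leq-1$ are grounded in $c_t$.

Layer $0$ is nonzero at $x'$, so (F2) gives $c_{t+1}(x,-k-1)=k$. If $\xi_{t+1}(x)_j=1$, then $G(\lambda_0(c_t))(x)_j=1$ by monotonicity, so (F3) gives $c_{t+1}(x,-j)\geq j$. This proves the claim, and $c_0$ survives. \qed

\subsection{Proofs of Theorems~\ref{thm:plane} and~\ref{thm:chain} and of Corollary~\ref{cor:time}}

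Propositions~\ref{prop:machine} and~\ref{prop:compile} compute from $e$ a planar monotone CA that is an eroder exactly when $e\in\mathrm{TOT}$. Its number of wires is at most a constant $k_0$. Adding wires that are always switched off brings this number to any $k\geq k_0$. This proves Theorem~\ref{thm:plane}.

Lemma~\ref{lem:unary} then gives Theorem~\ref{thm:chain} for $d=3$. For $d>3$, apply the three-dimensional rule independently in each slice $\Z^3\times\{z\}$. An island meets finitely many slices, so the eroder property is unchanged.

Suppose that Corollary~\ref{cor:time} fails for $\varphi$. Then a rule is an eroder if and only if there is an integer $C$ such that, for all $n$, every island supported in $[-n,n]^3$ is erased within $C\varphi(n)$ steps. This is a $\Sigma^0_2$ condition, which contradicts Theorem~\ref{thm:chain}. \qed

\subsection{Proof of Theorem~\ref{thm:freezing}}

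We use the following result of Chatterjee, Doyen, Henzinger and Raskin \cite{CDHR}. Consider a two-player game on a finite graph, with edge weights in $\Z^D$ and a given initial vertex. It is decidable whether there are an initial credit in $\mathbb{N}^D$ and a strategy of Player~1 such that, in all resulting plays, the credit plus the accumulated weight stays nonnegative in every coordinate.

Our game is played on the nonzero states. At state $q$, Player~1 chooses a pattern $\pi\in Q^N$ with $f(\pi)\geq q$. If there is none, the play enters a sink with a loop of negative weight. Otherwise Player~2 chooses $v\in N$ with $\pi(v)\neq0$, which exists because $F(0)=0$. The play then continues at state $\pi(v)$, and the move has weight $(v,-v)\in\Z^{2d}$.

Call \emph{position} the sum of the vectors $v$ chosen so far. Player~1 wins with some initial credit exactly when she can avoid the sink and keep the position in a fixed box. We show that this is possible from some nonzero state if and only if $F$ is not an eroder.

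Suppose that an island survives. Since $F$ is freezing, its orbit reaches a fixed point $c$, which is a nonzero island. After a translation, $c(0)\neq0$. Start at state $c(0)$. At position $x$, let Player~1 choose the pattern $(c(x+v))_{v\in N}$. The current state is then always $c(x)\neq0$, so the position stays in the support of $c$.

Conversely, fix a strategy of Player~1 that avoids the sink and keeps the position in $[-n,n]^d$. Let $c$ be the island with the greatest state on this box and $0$ elsewhere. We claim that $F^t(c)(x)\geq q$ for all $t$ and for every position $x$ and state $q$ that occur together under this strategy. This is clear for $t=0$. Assume it for $t$, and let $\pi$ be a pattern that the strategy chooses at $(x,q)$. Every pair $(x+v,\pi(v))$ with $\pi(v)\neq0$ also occurs, so $F^t(c)(x+v)\geq\pi(v)$ for all $v\in N$. By monotonicity, $F^{t+1}(c)(x)\geq f(\pi)\geq q$. Hence $c$ survives. \qed

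\end{document}
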